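# A short proof that unions of pluripolar hulls are convergence sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ma proved that a countable union of pluripolar hulls of compact pluripolar sets in $\mathbb P^n$ is the convergence set of a divergent formal power series. We write down such a series directly from the compact sets and verify it in two paragraphs. No extremal function and no structure theory of pluripolar hulls is used. The $F_\sigma$ property of the hulls, on which the original proof depends, becomes a corollary.

## 1. Introduction

Let $n\ge1$. A function $\varphi:\mathbb P^n\to[-\infty,\infty)$ is *$\omega$-psh*, where $\omega=dd^c\log|z|$ is the Fubini–Study form, if its lift
$$\tilde\varphi(z)=\varphi([z])+\log|z|$$
is plurisubharmonic (psh) on $\mathbb C^{n+1}\setminus\{0\}$. We allow $\varphi\equiv-\infty$. Such a $\varphi$ is bounded above, so setting $\tilde\varphi(0)=-\infty$ makes $\tilde\varphi$ psh on $\mathbb C^{n+1}$.

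A set $K\subset\mathbb P^n$ is *pluripolar* if some $\omega$-psh function $\varphi\not\equiv-\infty$ equals $-\infty$ on $K$. Its *pluripolar hull* is
$$K^*=\{x\in\mathbb P^n:\ \varphi(x)=-\infty\text{ for every $\omega$-psh $\varphi$ with }\varphi|_K=-\infty\}.$$

For $f\in\mathbb C[[z_0,\dots,z_n]]$, let $\operatorname{Conv}(f)$ be the set of $[z]\in\mathbb P^n$ for which the one-variable series $t\mapsto f(tz)$ has positive radius of convergence. The series $f$ is *divergent* if it converges absolutely in no neighbourhood of the origin.

**Theorem 1** (Chen–Ma [3, Theorem 4.5]). *Let $K_1,K_2,\dots$ be compact pluripolar subsets of $\mathbb P^n$, and let $E=\bigcup_jK_j^*$. Then $E=\operatorname{Conv}(f)$ for some divergent formal power series $f$.*

### Previous work

For $n=1$, Sathaye [10], completing work of Lelong [7], showed that the convergence sets of divergent series are exactly the $F_\sigma$ polar sets. Levenberg and Molzon [8] showed that compact complete pluripolar sets in $\mathbb C^n$ are convergence sets in $\mathbb C^n$. Ma and Neelon [9] treated countable unions of closed complete pluripolar sets in $\mathbb P^n$. Theorem 1 extends their result.

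The only earlier proof of Theorem 1 that I know is the one in [3]. It has four stages.

1. It introduces a one-parameter family of relative extremal functions. Concavity in the parameter gives a decomposition $K^*=\bigcup_mK^{(m)}$.
2. It represents these functions by polynomials, using Guedj–Zeriahi regularization [4] and Siciak's approximation theorem [11]. This shows that the sets $K^{(m)}$ are compact.
3. It shows that the sets $E_k=\bigcup_{j\le k}K_j^{(k)}$ have a separation property, "Property J", at each point outside $E$.
4. It multiplies powers of the separating polynomials by powers of linear forms, and selects countably many of the products by a covering argument.

Convergence at a point $x$ is then deduced from $x\in E_k$ for some $k$. This is why the hulls must first be exhausted by compact sets.

### What is new

By a *form* we mean a homogeneous polynomial $p$ on $\mathbb C^{n+1}$ of positive degree. We call it *rational* if its coefficients lie in $\mathbb Q+i\mathbb Q$. Each form defines an $\omega$-psh function
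$$u_p([z])=\frac{\log|p(z)|}{\deg p}-\log|z|.$$
For $k\ge1$ put
$$\mathcal F_k=\bigl\{\text{rational forms }p:\ \ u_p<k\text{ on }\mathbb P^n,\quad u_p<-k^2\text{ on }K_1\cup\dots\cup K_k\bigr\},$$
and let $\mathcal F=\bigcup_k\mathcal F_k$. Our series is the sum of all members of the countable set $\mathcal F$, raised to powers that make their degrees distinct. We prove that
$$E=\Bigl\{x\in\mathbb P^n:\ \sup_{p\in\mathcal F}u_p(x)<\infty\Bigr\}.\tag{1}$$

This construction and its verification are the new contribution. The hulls do not occur in the definition of $\mathcal F$. The gap between the bounds $k$ and $-k^2$ forces convergence on them automatically. From the four stages above we retain only the classical passage from a psh function to a polynomial, which is Lemma 2.

We derive that lemma in a few lines from the textbook equality of psh and holomorphic hulls. The proof of Theorem 1 is complete at the end of Section 3. An optional appendix proves the lemma without that equality. With it, the whole argument uses only basic properties of psh functions, calculus and linear algebra.

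Two of the devices we use are old. Enumerating all rational polynomials that obey a given bound is done in [9], following [8]. Summing negative psh functions to produce poles is standard, and appears for example in [3, Theorem 2.19].

## 2. From a psh function to a form

**Lemma 2.** *Let $L\subset\mathbb P^n$ be compact, let $x\in\mathbb P^n$, and let $a,b,c\in\mathbb R$. Suppose that an $\omega$-psh function $\varphi$ satisfies*
$$\varphi<a\ \text{ on }\mathbb P^n,\qquad \varphi<b\ \text{ on }L,\qquad \varphi(x)>c.\tag{2}$$
*Then $u_p$ satisfies (2) for some rational form $p$.*

In substance this goes back to Siciak [11]. For the passage to circled sets in the proof, see also [5]. We use [6, Theorem 4.3.4] in the following form:

> If $X\subset\mathbb C^N$ is compact, $v$ is psh on $\mathbb C^N$, and $v(\zeta)>\max_Xv$, then $|F(\zeta)|>\max_X|F|$ for some entire function $F$.

*Proof.* In $\mathbb C^{n+1}$ consider the compact set
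$$X=\{z:|z|=e^{-a}\}\ \cup\ \{z:|z|=e^{-b},\ [z]\in L\},$$
and take $w$ with $[w]=x$ and $|w|=e^{-c}$. Condition (2) says that $\tilde\varphi<0$ on $X$ and $\tilde\varphi(w)>0$. For $u_p$ it says that
$$\max_X|p|<1<|p(w)|.\tag{3}$$

Choose $0<r<1$ with $\tilde\varphi(rw)>0$. By the quoted theorem, some entire $F$ has $|F(rw)|>\max_X|F|$. After scaling $F$ and raising it to a power, we have
$$\max_X|F|<1,\qquad |F(rw)|>\frac1{1-r}.$$
Expand $F=\sum_{m\ge0}F_m$ into homogeneous polynomials, so that
$$F_m(z)=\frac1{2\pi}\int_0^{2\pi}F(e^{it}z)\,e^{-imt}\,dt.$$
Since $X$ is invariant under $z\mapsto e^{it}z$, we have $\max_X|F_m|<1$ for all $m$. Since $\sum r^m|F_m(w)|>\sum r^m$, we have $|F_m(w)|>1$ for some $m$. This $F_m$ satisfies (3), so it is not constant. Condition (3) is open in the coefficients, so a nearby rational form satisfies it too. ∎

## 3. Proof of Theorem 1

Note first that $\sum t_\ell\varphi_\ell$ is $\omega$-psh whenever the $\varphi_\ell\le0$ are $\omega$-psh, $t_\ell>0$ and $\sum t_\ell\le1$. Indeed, a finite sum lifts to the psh function $\sum t_\ell\tilde\varphi_\ell+(1-\sum t_\ell)\log|z|$, and an infinite sum is a decreasing limit of finite ones.

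**(a) If $x\notin E$, then $\sup_{p\in\mathcal F}u_p(x)=\infty$.**

For each $j$, the definition of $K_j^*$ gives an $\omega$-psh function $\varphi_j$ that is $-\infty$ on $K_j$ and finite at $x$. Subtracting a constant, we may assume that $\varphi_j<0$. Fix $k$. For small $\varepsilon\in(0,1/k)$, the $\omega$-psh function
$$k+\varepsilon(\varphi_1+\dots+\varphi_k)$$
is less than $k$ everywhere, equals $-\infty$ on $L=K_1\cup\dots\cup K_k$, and exceeds $k-1$ at $x$. Lemma 2 with $(a,b,c)=(k,-k^2,k-1)$ gives $p\in\mathcal F_k$ with $u_p(x)>k-1$. Since $k$ is arbitrary, (a) follows.

**(b) If $\sup_{p\in\mathcal F}u_p(x)=\infty$, then $x\notin E$.**

For each $\ell\ge1$ choose $k_\ell$ and $p_\ell\in\mathcal F_{k_\ell}$ with $u_{p_\ell}(x)>2^\ell$. Since $u_{p_\ell}<k_\ell$, we have $k_\ell>2^\ell$. Put
$$\varphi=\sum_{\ell=1}^\infty\frac{u_{p_\ell}-k_\ell}{k_\ell^2}.$$
The terms are negative and $\sum k_\ell^{-2}<1$, so $\varphi$ is $\omega$-psh. At $x$ the $\ell$-th term exceeds $-1/k_\ell>-2^{-\ell}$, so $\varphi(x)\ge-1$. On $K_j$ every term with $k_\ell\ge j$ is less than $-1$, so $\varphi=-\infty$ on $K_j$. Hence $x\notin K_j^*$ for every $j$.

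Together, (a) and (b) prove (1).

**The series.** Each $K_j^*$ lies in the $-\infty$ set of an $\omega$-psh function that is not identically $-\infty$. So $E$ has measure zero, and $E\ne\mathbb P^n$. In particular $\mathcal F$ is infinite, by (a).

List the members of $\mathcal F$ as $q_1,q_2,\dots$. Choose positive integers $m_\nu$ such that $D_\nu=m_\nu\deg q_\nu$ is strictly increasing, and set
$$f=\sum_{\nu=1}^\infty q_\nu^{\,m_\nu}.$$
For $|z|=1$ we have
$$f(tz)=\sum_\nu q_\nu(z)^{m_\nu}\,t^{D_\nu},\qquad \bigl|q_\nu(z)^{m_\nu}\bigr|^{1/D_\nu}=\exp u_{q_\nu}([z]).$$
By the root test, $[z]\in\operatorname{Conv}(f)$ if and only if $\sup_\nu u_{q_\nu}([z])<\infty$. Thus $\operatorname{Conv}(f)=E$ by (1). A convergent series converges in every direction, and $E\ne\mathbb P^n$, so $f$ is divergent. ∎

**Corollary 3** ([3, Theorem 3.4]). *The pluripolar hull of a compact pluripolar set $K\subset\mathbb P^n$ is an $F_\sigma$ set.*

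*Proof.* Take every $K_j$ equal to $K$. By (1), $K^*=\bigcup_{m\ge1}\bigcap_{p\in\mathcal F}\{u_p\le m\}$, and each set $\{u_p\le m\}$ is closed. ∎

## Appendix. Lemma 2 without the quoted theorem

This appendix is not needed for the proof above. It shows that Theorem 1 depends neither on the solution of the Levi problem nor on solving a $\bar\partial$-equation.

Steps 3 and 4 combine a local bound for the Bergman function with a dimension count, an idea of Berndtsson [2] and Berman [1]. They produce a form that is large at some point near $x$. A rotation then moves that point to $x$.

We normalize $dd^c=\frac i\pi\partial\bar\partial$, so that $\int_{\mathbb P^n}\omega^n=1$. Let $X$ and $w$ be as in Section 2. Since (3) is an open condition, we may ignore rationality.

**Step 1. There is a smooth $\psi$ satisfying (2) with $\omega+dd^c\psi>0$.**

Let $\chi$ be a smooth probability density on the complex $(n+1)\times(n+1)$ matrices. Choose it to depend only on the Hilbert–Schmidt norm and to be supported in $\{\|A\|<\delta\}$, where $\delta<1$. For $z\ne0$ put
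$$\tilde\psi(z)=\int\tilde\varphi(z+Az)\,\chi(A)\,dA.$$
Let $\rho\in C_c^\infty(\mathbb C^{n+1})$ be the density of the first column of $A$. By unitary invariance, $Az/|z|$ also has density $\rho$. Hence
$$\tilde\psi(z)=|z|^{-2n-2}\int\tilde\varphi(\xi)\,\rho\Bigl(\frac{\xi-z}{|z|}\Bigr)\,d\xi .$$
This is smooth, because $\tilde\varphi$ is locally integrable. The first formula shows that $\tilde\psi$ is psh and that $\tilde\psi(\lambda z)=\tilde\psi(z)+\log|\lambda|$. So $\tilde\psi$ is the lift of a smooth $\omega$-psh function $\psi$.

Since $\chi(e^{it}A)=\chi(A)$, the sub-mean value inequality on the discs $\lambda\mapsto w+\lambda Aw$ gives $\tilde\psi(w)\ge\tilde\varphi(w)>0$. The open set $\{\tilde\varphi<0\}$ contains the compact set $X$, so $\tilde\psi<0$ on $X$ when $\delta$ is small. Thus $\psi$ satisfies (2).

Finally, replace $\psi$ by $(1-\eta)\psi$ with $\eta>0$ small. This preserves (2) and gives $\theta:=\omega+dd^c\psi\ge\eta\,\omega$.

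**Step 2. Rotation.**

Choose $\varepsilon>0$ such that $\psi+2\varepsilon$ and $\psi-\varepsilon$ both satisfy (2). The unitary matrices $R$ with $\max|\psi\circ R-\psi|<\varepsilon$ form an open neighbourhood of the identity. The corresponding points $Rx$ therefore form a nonempty open set $V\subset\mathbb P^n$.

It suffices to find a form $p$ and a point $y\in V$ with
$$u_p\le\psi+\varepsilon\ \text{ on }\mathbb P^n,\qquad u_p(y)\ge\psi(y).\tag{4}$$
Indeed, write $y=Rx$ with $R$ as above. Then $u_{p\circ R}=u_p\circ R$ is at most $\psi+2\varepsilon$ everywhere and at least $\psi(x)-\varepsilon$ at $x$. So it satisfies (2).

**Step 3. A local upper bound.**

By Stokes' theorem, the positive volume form $\mu=\theta^n$ has total mass $1$. For homogeneous polynomials $p$ of degree $m$ put
$$|p|_\psi([z])=|p(z)|\,e^{-m\tilde\psi(z)},\qquad \|p\|^2=\int|p|_\psi^2\,d\mu,\qquad B_m(y)=\max_{\|p\|=1}|p|_\psi^2(y).$$
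Note that $|p|_\psi=e^{m(u_p-\psi)}$. We claim that
$$B_m\le(1+o(1))\,\frac{m^n}{n!}\quad\text{uniformly on }\mathbb P^n\text{ as }m\to\infty.\tag{5}$$

Let $y=[z]$ with $|z|=1$. Use the chart $\zeta\mapsto[z+T\zeta]$, where the linear isomorphism $T:\mathbb C^n\to z^\perp$ is chosen so that the Levi form of $2\tilde\psi(z+T\zeta)$ at $0$ is $|\zeta|^2$. Taylor's formula gives a holomorphic polynomial $Q$ of degree at most $2$ such that
$$2\tilde\psi(z+T\zeta)=2\operatorname{Re}Q(\zeta)+|\zeta|^2+O(|\zeta|^3),\qquad d\mu=\frac{n!}{\pi^n}\bigl(1+O(|\zeta|)\bigr)\,d\zeta .$$
Here $d\zeta$ is Lebesgue measure. The errors are uniform in $y$, because the pairs $(z,T)$ range over a compact set.

The function $h(\zeta)=p(z+T\zeta)\,e^{-mQ(\zeta)}$ is holomorphic, and $|h(0)|=|p|_\psi(y)$. On the ball $\Delta_m=\{|\zeta|<m^{-2/5}\}$ we have $m|\zeta|^3<m^{-1/5}$. Using this, and then the sub-mean value inequality for $|h|^2$ on spheres, we get
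$$\|p\|^2\ge(1-o(1))\frac{n!}{\pi^n}\int_{\Delta_m}|h|^2e^{-m|\zeta|^2}d\zeta\ \ge\ (1-o(1))\frac{n!}{\pi^n}\,|h(0)|^2\int_{\Delta_m}e^{-m|\zeta|^2}d\zeta .$$
The last integral equals $(1-o(1))(\pi/m)^n$, since $m^{1/2}m^{-2/5}\to\infty$. This proves (5).

**Step 4. Counting.**

Let $(e_s)$ be an orthonormal basis of the homogeneous polynomials of degree $m$. By Cauchy–Schwarz, $B_m=\sum_s|e_s|_\psi^2$. Therefore
$$\int_{\mathbb P^n}B_m\,d\mu=\binom{m+n}{n}\ge\frac{m^n}{n!}.$$
Applying (5) on $\mathbb P^n\setminus V$, we obtain
$$\int_VB_m\,d\mu\ge\bigl(\mu(V)-o(1)\bigr)\frac{m^n}{n!}\longrightarrow\infty .$$
So for large $m$ there are a point $y\in V$ and a form $p$ of degree $m$ with $\|p\|=1$ and $|p|_\psi(y)\ge1$. For large $m$, (5) also gives $|p|_\psi^2\le2m^n\le e^{2m\varepsilon}$ everywhere. These are the two inequalities in (4). ∎
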